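\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}[prop]{Theorem}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\diag}{diag}

\title{The supersymmetric AKNS problem: Darboux transformations of arbitrary order and a convergent discrete supersymmetric NLS equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Binary Darboux transformations of arbitrary order are given in closed form for the supersymmetric AKNS problem with matrix potentials of any size. They lead to an explicit, rational and fully discrete supersymmetric nonlinear Schr\"odinger equation. This system respects complex conjugation, has a Lax pair, is consistent in any number of dimensions and inherits an exact $N=2$ supersymmetry. Its initial value problem is globally solvable, and its multi-soliton solutions are written down. For smooth data of any size over any finite Grassmann algebra, its solutions are proved to converge to those of the continuous equation, with an error of second order in the mesh size.
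\end{abstract}

\section{Introduction}

Integrable difference equations have been studied since the work of Ablowitz, Ladik and Hirota in the 1970s. One of the standard ways to obtain them is to read a Darboux transformation as a shift on a lattice \cite{HJN}.

Grahovski and Mikhailov \cite{GM} carried this method over to Grassmann variables, and Xue, Levi and Liu \cite{XLL} applied it to the supersymmetric KdV equation. Xue and Liu \cite{XL} then found two elementary Darboux transformations and one binary transformation for a supersymmetric AKNS problem with scalar potentials. They discretized the unreduced system and the supersymmetric modified KdV (MKdV) equation, and computed formal continuum limits of the latter. For the supersymmetric nonlinear Schr\"odinger (NLS) equation \cite{RK}, their B\"acklund transformation contains a square root, and they left out the discrete system because of its complexity. Later papers treat other supersymmetric equations \cite{NLX,ML,MLX}, Grassmann Yang--Baxter maps built from elementary Darboux matrices \cite{GKM,AP}, and noncommutative NLS lattices \cite{KX,K}. To our knowledge, a fully discrete supersymmetric NLS equation that keeps the complex conjugation reduction has not been written down, nor has convergence been proved for any of the lattices of \cite{XL}.

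In this paper we go beyond \cite{XL} in three ways. First, the binary transformation is extended to all orders, to matrix potentials and to matrix spectral parameters, Jordan blocks included. Second, we obtain the missing discrete supersymmetric NLS equation, in the short rational form \eqref{lat}. Third, we prove that its solutions converge to those of the continuous equation with error $O(h^2)$. The difficulty in the last step is that the fermionic nonlinearity has size $h$ per time step, while $O(h^{-2})$ steps are needed.

Several ideas are borrowed. The use of Sylvester equations for Darboux transformations follows Sakhnovich \cite{Sak} and Dimakis and M\"uller-Hoissen \cite{DM}. Iterated binary transformations of scalar super Lax operators, expressed through superdeterminants, are in \cite{ST,NP}. Taking the intermediate potentials as lattice fields, which avoids the square root, is Tsuchida's device for the bosonic NLS equation \cite{Ts}. Without fermions, our lattice map is a form of the Yang--Baxter maps of \cite{GV,Ts}, and we iterate it on a light-cone lattice as in \cite{KIP}. Convergence theorems for bosonic systems are known for hyperbolic lattice equations \cite{BMS}, nonlinear quantum walks \cite{MS} and the Ablowitz--Ladik lattice \cite{KOVW}.

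Section 2 fixes the linear problem. Section 3 contains the Darboux transformations and their reductions, and Section 4 the difference systems. The convergence theorem is proved in Section 5, and Section 6 concludes.

\section{Linear problem}

Let $\Lambda$ be a complex Grassmann algebra with finitely many generators. The part of degree $d$ of an element $y$ is written $y_{(d)}$, and $y_{(0)}$ is called its body. As in \cite{XL}, the conjugation $*$ keeps the order of factors and commutes with $\D=\partial_\theta+\theta\partial_x$. It also preserves degrees. We study
\begin{equation}\label{lin}
\D\Psi=\begin{pmatrix}0&\alpha&0\\ \beta&0&\lambda\\ 0&\lambda&0\end{pmatrix}\Psi ,
\end{equation}
where $\alpha$ and $\beta$ are matrices of odd superfields with transposed shapes. In the scalar case this is the problem of \cite{XL}, and it implies
\begin{equation}\label{linx}
\Psi_x=\mathcal L\Psi,\qquad
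\mathcal L=\begin{pmatrix}\beta\alpha&\D\alpha&-\lambda\alpha\\ \D\beta&\lambda^2+\alpha\beta&0\\ \lambda\beta&0&\lambda^2\end{pmatrix}.
\end{equation}
The supersymmetric NLS equation is
\[
\ii\beta_t=\beta_{xx}-2\beta\,\D\big((\D\beta)\alpha\big),\qquad \alpha=\kappa\beta^*,\quad \kappa=\pm1 .
\]
Put $\beta=\eta+\theta r$, $\xi=\kappa\eta^*$, $q=\kappa r^*$ and $\rho=(r,\eta)$. The equation becomes
\begin{equation}\label{nls}
\ii\rho_t=X(\rho),\qquad
X(\rho)=\begin{pmatrix} r_{xx}-2qr^2+2r(\xi\eta_x-\xi_x\eta)-2\xi\eta r_x\\ \eta_{xx}-2qr\eta-2\xi\eta\eta_x\end{pmatrix}.
\end{equation}

To handle many eigenfunctions at once, we replace $\lambda$ by constant complex square matrices $P$ and $S$ in \eqref{lin} and in its adjoint:
\begin{align}
\D f&=\alpha g, & \D g&=\beta f+\sigma P, & \D\sigma&=gP,\label{col}\\
\D f'&=-g'\beta, & \D g'&=-f'\alpha+S\sigma', & \D\sigma'&=-Sg'.\label{row}
\end{align}
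Here $\sigma,\sigma'$ are odd, $f,g,f',g'$ are even, and a prime is only a label. Write $u=\binom fg$ and $u'=(f',g')$. By a \emph{datum} for $(\alpha,\beta)$ we mean a solution of \eqref{col}, \eqref{row} together with even matrices $A,B$ such that
\begin{gather}
BP-SA=u'u,\qquad AP-SB=\sigma'\sigma,\label{syl}\\
\D A=-\sigma'g,\qquad \D B=g'\sigma.\label{dab}
\end{gather}

If $P^2$ and $S^2$ have no common eigenvalue, no integration is needed. The homogeneous form of \eqref{syl} then gives $AP^2=S^2A$ and $BP^2=S^2B$, so $A=B=0$. Hence \eqref{syl} has exactly one solution. Moreover,
\[
\D(u'u)=g'\sigma P+S\sigma'g,\qquad \D(\sigma'\sigma)=-\sigma'gP-Sg'\sigma ,
\]
so $(\D A+\sigma'g,\ \D B-g'\sigma)$ solves the homogeneous system, and \eqref{dab} follows. For $P=\diag(p_j)$ and $S=\diag(s_i)$ the solution is
\begin{equation}\label{cauchy}
A_{ij}=\frac{s_i\,u_i'u_j+p_j\,\sigma_i'\sigma_j}{p_j^2-s_i^2},\qquad
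B_{ij}=\frac{p_j\,u_i'u_j+s_i\,\sigma_i'\sigma_j}{p_j^2-s_i^2}.
\end{equation}

\section{Binary Darboux transformations}

Take a datum with $P=\diag(P_1,P_2)$ and $S=\diag(S_1,S_2)$, and divide all its matrices into blocks accordingly. Block 1 will generate the transformation and block 2 will undergo it. We assume that $P_1,S_1,A_{11},B_{11}$ are invertible $N\times N$ matrices. For $Y=A,B$ put
\[
c_Y=\binom{-Y_{11}^{-1}Y_{12}}{1},\qquad \ell_Y=(-Y_{21}Y_{11}^{-1},\,1),\qquad
\hat Y=Y_{22}-Y_{21}Y_{11}^{-1}Y_{12},
\]
so that $Yc_Y=\binom{0}{\hat Y}$ and $\ell_YY=(0,\hat Y)$. Define
\begin{equation}\label{hat}
\hat u=uc_A,\qquad \hat\sigma=\sigma c_B,\qquad \hat u'=\ell_Bu',\qquad \hat\sigma'=\ell_A\sigma'.
\end{equation}

Multiply the first equation of \eqref{syl} by $\ell_B$ on the left and $c_A$ on the right, and the second by $\ell_A$ and $c_B$. Since also $\D\hat Y=\ell_Y(\D Y)c_Y$, we get
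\begin{equation}\label{hatsyl}
\hat BP_2-S_2\hat A=\hat u'\hat u,\quad \hat AP_2-S_2\hat B=\hat\sigma'\hat\sigma,\quad
\D\hat A=-\hat\sigma'\hat g,\quad \D\hat B=\hat g'\hat\sigma .
\end{equation}
Multiplying on one side only and keeping the first block gives
\begin{equation}\label{ids}
\begin{aligned}
P_1A_{11}^{-1}A_{12}&=B_{11}^{-1}(B_{12}P_2-u_1'\hat u),&
P_1B_{11}^{-1}B_{12}&=A_{11}^{-1}(A_{12}P_2-\sigma_1'\hat\sigma),\\
B_{21}B_{11}^{-1}S_1&=(S_2A_{21}+\hat u'u_1)A_{11}^{-1},&
A_{21}A_{11}^{-1}S_1&=(S_2B_{21}+\hat\sigma'\sigma_1)B_{11}^{-1}.
\end{aligned}
\end{equation}
From \eqref{dab} we have
\begin{align*}
\D(A_{11}^{-1}A_{12})&=-A_{11}^{-1}\sigma_1'\hat g,& \D(B_{11}^{-1}B_{12})&=B_{11}^{-1}g_1'\hat\sigma,\\
\D(A_{21}A_{11}^{-1})&=-\hat\sigma'g_1A_{11}^{-1},& \D(B_{21}B_{11}^{-1})&=\hat g'\sigma_1B_{11}^{-1}.
\end{align*}
We now differentiate \eqref{hat} and remove $P_1$ and $S_1$ by \eqref{ids}. The result is
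\begin{equation}\label{hatlin}
\begin{aligned}
\D\hat f&=\hat\alpha\hat g,& \D\hat g&=\hat\beta\hat f+\hat\sigma P_2+\Gamma\hat g,& \D\hat\sigma&=\hat gP_2+\Gamma\hat\sigma,\\
\D\hat f'&=-\hat g'\hat\beta,& \D\hat g'&=-\hat f'\hat\alpha+S_2\hat\sigma'-\hat g'\Gamma,& \D\hat\sigma'&=-S_2\hat g'+\hat\sigma'\Gamma,
\end{aligned}
\end{equation}
where
\[
\hat\alpha=\alpha+f_1A_{11}^{-1}\sigma_1',\qquad \hat\beta=\beta+\sigma_1B_{11}^{-1}f_1',\qquad
\Gamma=g_1A_{11}^{-1}\sigma_1'+\sigma_1B_{11}^{-1}g_1'.
\]

The term $\Gamma$ can be gauged away without integration. Let $m=1-\sigma_1(A_{11}P_1)^{-1}\sigma_1'$. The relation $A_{11}P_1-\sigma_1'\sigma_1=S_1B_{11}$ gives
\[
m\sigma_1(S_1B_{11})^{-1}=\sigma_1(A_{11}P_1)^{-1},\qquad m^{-1}=1+\sigma_1(S_1B_{11})^{-1}\sigma_1'.
\]
Consequently
\[
\D m=-g_1A_{11}^{-1}\sigma_1'+\sigma_1(A_{11}P_1)^{-1}\big(\sigma_1'g_1A_{11}^{-1}\sigma_1'-S_1g_1'\big)=-m\Gamma .
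\]
Together with \eqref{hatsyl} and \eqref{hatlin}, this proves the following.

\begin{prop}\label{p1}
The matrices $(\hat f,m\hat g,m\hat\sigma)$, $(\hat f',\hat g'm^{-1},\hat\sigma'm^{-1})$, $\hat A$ and $\hat B$ form a datum, with parameters $P_2,S_2$, for the potentials
\begin{equation}\label{pot}
\tilde\alpha=(\alpha+f_1A_{11}^{-1}\sigma_1')\,m^{-1},\qquad
\tilde\beta=m\,(\beta+\sigma_1B_{11}^{-1}f_1').
\end{equation}
\end{prop}

Let block 2 be a single column with $P_2=\lambda$, solve \eqref{syl} for $A_{12}$ and $B_{12}$, and drop the index 1. This yields the Darboux matrix of order $N$,
\begin{equation}\label{W}
W(\lambda)=\diag(1,m,m)\left[1-
\begin{pmatrix}uA^{-1}RSu'&\lambda\,uA^{-1}R\sigma'\\ \lambda\,\sigma B^{-1}Ru'&\sigma B^{-1}RS\sigma'\end{pmatrix}\right],
\qquad R=(\lambda^2-S^2)^{-1}.
\end{equation}
For scalar potentials and $N=1$, $(\lambda^2-S^2)W$ is the binary matrix $W_3$ of \cite{XL}. In the notation of that paper, $P=p_1$, $S=p_2$ and $(f',g',\sigma')=(f_2,g_2,-\sigma_2)$.

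Next we compose two transformations. Suppose that $P_2,S_2,\hat A,\hat B$ are invertible too, and let $\tilde m$ be the factor $m$ of the new datum. The formula $Y^{-1}=\diag(Y_{11}^{-1},0)+c_Y\hat Y^{-1}\ell_Y$ gives
\[
\alpha+fA^{-1}\sigma'=\hat\alpha+\hat f\hat A^{-1}\hat\sigma',\qquad
\beta+\sigma B^{-1}f'=\hat\beta+\hat\sigma\hat B^{-1}\hat f'.
\]
The second identity in \eqref{ids} gives $\sigma P^{-1}c_A=m\hat\sigma P_2^{-1}$, and therefore
\[
1-\sigma(AP)^{-1}\sigma'=m-m\hat\sigma(\hat AP_2)^{-1}\hat\sigma'=\tilde m\,m .
\]
Thus two steps produce the same potentials and the same gauge factor as one step generated by both blocks. They also act in the same way on any third block. Indeed, the quantities \eqref{hat} are Schur complements, and Schur complements can be taken one block at a time. We have obtained the permutability theorem.

\begin{prop}\label{p2}
The transformations generated by two blocks commute whenever both compositions are defined. Their composition is the transformation generated by the union of the blocks. This statement uses only the algebraic relations \eqref{syl}.
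\end{prop}

Both reductions of \cite{XL} extend to every order. Assume that $P^2$ and $S^2$ have no common eigenvalue. Recall that transposition reverses a product, with a sign when two odd factors are exchanged.

\medskip\noindent\textbf{Case I:} $\beta=\alpha^T$ (MKdV and sinh-Gordon). Put $S=-\ii P^T$ and $(f',g',\sigma')=(f^T,-g^T,-\ii\sigma^T)$. Then \eqref{row} is the transpose of \eqref{col}. Transposing \eqref{syl} and using uniqueness, we find $B=\ii A^T$. Hence $m^T=m^{-1}$, $\hat\alpha^T=\hat\beta$ and $\tilde\beta=\tilde\alpha^T$.

\medskip\noindent\textbf{Case II:} $\beta=\kappa\alpha^{*T}$ (NLS). Put
\begin{equation}\label{red0}
S=-\ii P^{*T},\qquad (f',g',\sigma')=(f^{*T},\,-\kappa g^{*T},\,-\ii\kappa\sigma^{*T}).
\end{equation}
In the same way $B=-\ii A^{*T}$, $m^{*T}=m^{-1}$ and $\tilde\beta=\kappa\tilde\alpha^{*T}$. By \eqref{hat}, the new datum again satisfies \eqref{red0}.

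\section{Difference systems}

From here on the potentials are scalar. A subscript $[i]$ denotes the shift $n_i\mapsto n_i+1$.

\subsection{General SUSY AKNS}

To each lattice direction $j$ we assign nonzero constants $p_j,s_j$ such that the numbers $a_j=p_j^{-2}$ and $b_j=s_j^{-2}$ are all distinct. The edge leaving a vertex in direction $j$ carries one column $v_j$ and one row $w_j$. Multiplying either by an invertible even factor does not change \eqref{pot} or \eqref{W}, so we normalize them as
\[
v_j=(1,\,-a_jr_j,\,-\eta_j/p_j)^T,\qquad w_j=(1,\,-b_jq_j,\,\xi_j/s_j).
\]
The even variables $r_j,q_j$ and the odd variables $\eta_j,\xi_j$ are the lattice fields.

We define the shift $[i]$ as the transformation generated by $(v_i,w_i)$, followed by multiplication of $g,\sigma,\beta$ by $b_i/a_i$ and of $g',\sigma',\alpha$ by $a_i/b_i$. This constant scaling preserves \eqref{col}--\eqref{dab} and commutes with all the transformations. Let $W_i$ be the matrix \eqref{W} of $(v_i,w_i)$ with $m$ replaced by $b_im/a_i$.

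Formula \eqref{cauchy} now reads
\[
A_{ij}=\frac{s_ib_ia_j}{b_i-a_j}\,\cA_{ij},\qquad B_{ij}=\frac{p_jb_ia_j}{b_i-a_j}\,\cB_{ij},
\]
where
\[
\cA_{ij}=1+b_ia_jq_ir_j-b_i\xi_i\eta_j,\qquad \cB_{ij}=1+b_ia_jq_ir_j-a_j\xi_i\eta_j .
\]
Since $(\xi_i\eta_i)^2=0$, the gauge factor of $(v_i,w_i)$ is $m=\cA_{ii}/\cB_{ii}$. For $i\ne j$ set
\[
\gamma_{ij}=\frac{b_i-a_j}{a_i-a_j},\qquad \delta_{ij}=1-\gamma_{ij},\qquad
\cC_{ij}=\frac{\gamma_{ij}a_i\cA_{ii}+\delta_{ij}a_j\cA_{ij}}{b_i}.
\]
Then
\begin{equation}\label{ratios}
\frac{A_{ij}}{A_{ii}}=-\frac{a_j\delta_{ij}\cA_{ij}}{a_i\gamma_{ij}\cA_{ii}},\qquad
\frac{p_jB_{ij}}{p_iB_{ii}}=-\frac{\delta_{ij}\cB_{ij}}{\gamma_{ij}\cB_{ii}} .
\end{equation}
Inserting these in \eqref{hat} and normalizing the new column, we obtain
\begin{equation}\label{lat}
\boxed{\;
r_{j,[i]}=\frac{\cA_{ii}}{\cB_{ii}}\,\frac{\gamma_{ij}\cA_{ii}r_j+\delta_{ij}\cA_{ij}r_i}{\cC_{ij}},\qquad
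\eta_{j,[i]}=\frac{\cA_{ii}^2}{\cB_{ii}^2}\,\frac{\gamma_{ij}\cB_{ii}\eta_j+\delta_{ij}\cB_{ij}\eta_i}{\cC_{ij}}.\;}
\end{equation}
The potentials do not occur in \eqref{lat}. They sit on the vertices and, by \eqref{pot}, obey
\begin{equation}\label{latpot}
\beta_{[i]}=\frac{\cA_{ii}}{a_i\cB_{ii}}\Big(b_i\beta+\frac{(a_i-b_i)\eta_i}{\cB_{ii}}\Big).
\end{equation}
The involution
\[
\iota:\quad r_j\leftrightarrow q_j,\quad \eta_j\leftrightarrow\xi_j,\quad \beta\leftrightarrow\alpha,\quad a_j\leftrightarrow-b_j
\]
exchanges $\cA_{ij}$ with $\cB_{ji}$. It carries the two ratios \eqref{ratios} to $B_{ji}/B_{ii}$ and $s_jA_{ji}/(s_iA_{ii})$, which are the ratios that transform the rows. Hence the equations for $q_j,\xi_j,\alpha$ are the images of \eqref{lat} and \eqref{latpot} under $\iota$.

By Proposition \ref{p2}, the shifts commute on the potentials, on the fields of any third direction, and on a column with parameter $\lambda$. The last fact is the zero curvature equation
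\begin{equation}\label{zc}
W_{j,[i]}W_i=W_{i,[j]}W_j .
\end{equation}
Conversely, \eqref{hat} and \eqref{ids} show that the kernel of $W_j(p_j)$ is spanned by $v_j$. Applying \eqref{zc} at $\lambda=p_j$ to $v_j$ therefore returns \eqref{lat}.

The lattice equations contain no $\D$, so their solutions may simply take values in $\Lambda$. Supersymmetry survives as follows. Regard $v_j$, $w_j$ and all $\D^n\alpha$, $\D^n\beta$ at one vertex as independent variables, and let \eqref{col}, \eqref{row} define an odd derivation $\D$. In the normalized variables it is given by
\begin{equation}\label{susy}
\D\eta_j=r_j(1+a_j\alpha\eta_j),\qquad \D r_j=\frac{\eta_j-\beta}{a_j}+a_j\alpha r_j^2
\end{equation}
and the images of these under $\iota$. The proof of Proposition \ref{p1} used only the Leibniz rule. It therefore shows that applying $\D$ to \eqref{lat} produces \eqref{susy} at the shifted vertex, so $\D$ commutes with the shifts. Concretely, given a lattice solution, choose $\alpha,\beta$ at one vertex and transport them by \eqref{latpot} and its image. For an odd constant $\varepsilon$, the variation $\varepsilon\D$ then solves the linearized lattice equations.

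Now give charge $1$ to $\beta,\eta_j$, charge $-1$ to $\alpha,\xi_j$, and charge $0$ to $r_j,q_j,\D\alpha,\D\beta$. By \eqref{linx}, $\partial_x=\D^2$ preserves the charge. So do the shifts. For $\D\alpha$ and $\D\beta$ this follows from $\mathcal L_{[i]}=(W_{i,x}+W_i\mathcal L)W_i^{-1}$, and for the other variables it is visible in \eqref{lat} and \eqref{latpot}. By \eqref{susy}, $\D=\D_++\D_-$, where $\D_\pm$ changes the charge by $\pm1$. Separating charges completes the proof of the next statement.

\begin{prop}\label{p3}
The system formed by \eqref{lat} and its image under $\iota$ is consistent in any number of dimensions and has the Lax representation \eqref{zc}. Extended by the vertex potentials, it admits two odd symmetries $\D_\pm$ with
\[
\D_+^2=\D_-^2=0,\qquad \D_+\D_-+\D_-\D_+=\partial_x .
\]
\end{prop}

\subsection{SUSY NLS}

Condition \eqref{red0} becomes
\begin{equation}\label{red}
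b_j=-a_j^*,\qquad q_j=\kappa r_j^*,\qquad \xi_j=\kappa\eta_j^* .
\end{equation}
Under \eqref{red}, the image of \eqref{lat} under $\iota$ is $\kappa$ times its complex conjugate. Thus \eqref{lat} with \eqref{red} and $\{i,j\}=\{1,2\}$ is a closed system, which we call the \emph{discrete supersymmetric NLS equation}. It gives the fields on the level $n_1+n_2=n+1$ explicitly in terms of those on the level $n$. We now show that this evolution never breaks down.

Let $\kappa=-1$. We regard $v_j=(f_j,g_j,\sigma_j)^T$ as a point of $\mathbb{CP}^{1|1}$, that is, as a column up to an invertible even factor for which $u_j$ has nonzero body. The bodies of $A_{ii}$ and $B_{ii}$ are nonzero multiples of that of $|f_i|^2+|g_i|^2$, so $W_i$ is defined. The body of the upper $2\times2$ block of $W_i(p_j)$ has determinant
\[
\frac{b_i}{a_i}\,\frac{p_j^2-p_i^2}{p_j^2-s_i^2}\ne0 .
\]
Hence $W_i(p_j)v_j$ is again a point of $\mathbb{CP}^{1|1}$. A zero of the body of $\cC_{ij}$ only means that this point has left the chart $f_j=1$.

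Let $\kappa=1$, $\operatorname{Re}a_1>0>\operatorname{Re}a_2$ and $|a_jr_{j,(0)}|<1$. The body of $(A_{ij}/s_i)$ is the Hermitian matrix
\[
H_{ij}=\frac{(f_i^*f_j-g_i^*g_j)_{(0)}}{p_j^2+p_i^{*2}},\qquad H_{11}>0>H_{22}.
\]
The shift $[i]$ replaces $H_{jj}$ by $H_{jj}-|H_{ij}|^2/H_{ii}$, which has the sign of $H_{jj}$. So the inequality $|g_{j,(0)}|<|f_{j,(0)}|$ persists. This proves:

\begin{prop}\label{p4}
For $\kappa=-1$, any $\mathbb{CP}^{1|1}$-valued data on the level $n_1+n_2=0$ determine a unique solution for all $n_1+n_2\ge0$. For $\kappa=1$ and $\operatorname{Re}a_1>0>\operatorname{Re}a_2$, the same holds for all data with $|a_jr_{j,(0)}|<1$, and this bound is preserved.
\end{prop}

Solitons come from the zero solution, for which $W_j=\frac{b_j}{a_j}\diag\big(\frac{1-a_j\lambda^2}{1-b_j\lambda^2},1,1\big)$. Take an invertible diagonal $N\times N$ matrix $P$ and constant rows $f,g^0,\sigma^0$, and put
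\[
g=g^0\mathcal E,\qquad \sigma=\sigma^0\mathcal E,\qquad
\mathcal E=\prod_j\Big(\frac{1-b_jP^2}{1-a_jP^2}\Big)^{n_j}.
\]
Complete this by \eqref{red0} and \eqref{cauchy}, assuming that the eigenvalues of $P^2$ and $S^2$ and the numbers $p_j^2,s_j^2$ are all distinct. By Proposition \ref{p2}, the columns $W(p_j)(1,0,0)^T$ solve the lattice equation. With $R_j=(1-a_jS^2)^{-1}$ and $m=1-\sigma(AP)^{-1}\sigma'$, this gives the $N$-soliton solution
\[
r_j=\frac{m\,gA^{-1}SR_jf'}{1-a_jfA^{-1}SR_jf'},\qquad
\eta_j=\frac{m\,\sigma B^{-1}R_jf'}{1-a_jfA^{-1}SR_jf'},
\]
valid wherever the inverses exist.

\section{Continuum limit}

Fix $c>0$. For $h>0$ choose
\begin{equation}\label{par}
a_1=-a_2=a=\tfrac h2(1-\ii c),\qquad b_1=-b_2=b=-a^*,\qquad \tau=\tfrac12ch^2 .
\end{equation}
Then $a-b=h$ and $a^2-b^2=-2\ii\tau$. The number $\nu=b/a$ does not depend on $h$, and it satisfies $|\nu|=1$ and $1-\nu=h/a\ne0$. Also $\gamma_{ij}=(1+\nu)/2$ and $\delta_{ij}=(1-\nu)/2$.

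Place the vertex $(n_1,n_2)$ at $x=(n_1-n_2)h$, $t=(n_1+n_2)\tau$. Write $Z_j=(r_j,\eta_j)$, and let $G(Z,h)=(Z_{1,[2]},Z_{2,[1]})$ be the map \eqref{lat}, \eqref{red}. Starting from $Z_1^0=Z_2^0=\rho_0$, we iterate
\begin{equation}\label{scheme}
Z_1^{n+1}(x)=G_1(Z^n(x+h),h),\qquad Z_2^{n+1}(x)=G_2(Z^n(x-h),h)
\end{equation}
for all $x\in\mathbb R$. The restriction to $x\in nh+2h\mathbb Z$ is the lattice solution with sampled data. In terms of $Z_\pm=(Z_1\pm Z_2)/2$, the scheme is
\begin{equation}\label{pm}
\binom{Z_+^{n+1}}{Z_-^{n+1}}=\mathcal T\binom{G_+(Z^n,h)}{G_-(Z^n,h)},\qquad
\mathcal T=\begin{pmatrix}\cosh h\partial_x&\sinh h\partial_x\\ \sinh h\partial_x&\cosh h\partial_x\end{pmatrix}.
\end{equation}

Let $\|\cdot\|_k$, for integers $k\ge1$, be the $H^k(\mathbb R)$ norm of the vector of Grassmann coefficients. We assume $\rho_0\in H^\infty=\bigcap_kH^k$. Two standard facts will be used \cite{Tao}.
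\begin{itemize}
\item $H^k$ is an algebra. If $\Phi$ is smooth and $\Phi(0)=0$, then $\|\Phi(y)\|_k\le C_k(\|y\|_{L^\infty})\|y\|_k$, and $y\mapsto\Phi(y)$ is Lipschitz on bounded subsets of $H^k$.
\item The cubic NLS equation on the line, with either sign, is globally well posed in every $H^k$.
\end{itemize}
The body of \eqref{nls} is the cubic NLS equation. For $d\ge1$, $\rho_{(d)}$ solves a real-linear Schr\"odinger equation whose potential depends on the body and whose source depends on lower degrees. By induction on $d$, \eqref{nls} has a unique global $H^\infty$ solution $\rho$ with $\rho(0)=\rho_0$.

\subsection{Expansion of the lattice map}

The denominators in \eqref{lat} have bodies $1+O(h^2|Z_{(0)}|^2)$. Hence $G$ is a smooth function of real $h$ and of the real and imaginary parts of the coefficients of $Z$, as long as $|hZ_{(0)}|$ is small. It vanishes at $Z=0$, and in the $\pm$ basis
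\begin{equation}\label{JK}
G(Z,h)=\diag(1,\nu)\big(Z+hJ(Z)+h^2K(Z,h)\big).
\end{equation}
Here $J$ is cubic, and each of its monomials contains a factor $\xi_i\eta_j$. Changing the sign of $h$ exchanges the two directions, so
\begin{equation}\label{refl}
G_\pm(Z_+,-Z_-,-h)=\pm G_\pm(Z_+,Z_-,h).
\end{equation}
If we put $Z_-=hV$, then $G_+$ is even in $h$ and $G_-$ is odd. Thus
\begin{equation}\label{exp}
G_+=Z_++h^2F(Z_+,V)+O(h^4),\qquad G_-=h\big(\nu V+\phi(Z_+)\big)+O(h^3),
\end{equation}
where $F$ and $\phi$ are polynomials and $F$ is real-affine in $V$.

To compute them, let $Z_+=(r,\eta)$ be any smooth function and let $Z_-=a(\varrho,\eta_x)$, with $\varrho$ arbitrary. Put $\omega=\xi\eta$, $\omega_1=\xi_x\eta$ and $\omega_2=\xi\eta_x$. Since $\xi_1=\xi-b\xi_x$, we have, up to $O(h^3)$,
\begin{align*}
\cA_{11}&=1-b\omega+b^2\omega_1+ab(qr-\omega_2),&
\cB_{11}&=1-a\omega+ab(qr+\omega_1)-a^2\omega_2,\\
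\cA_{12}&=1-b\omega+b^2\omega_1-ab(qr-\omega_2),&
\cB_{12}&=1+a\omega-ab(qr+\omega_1)-a^2\omega_2,\\
\cC_{12}&=1-b\omega+b^2\omega_1+a^2(qr-\omega_2),&
\cA_{11}/\cB_{11}&=1+h(\omega-b\omega_1+a\omega_2).
\end{align*}
Using $\omega^2=\omega\eta=\omega_1\eta=0$ and $\omega_2\eta=-\omega\eta_x$, we find to the same order
\begin{align*}
r_{2,[1]}&=r-b\varrho+h\omega r+hr(a\omega_2-b\omega_1)-hb\,\omega\varrho-(a^2-b^2)\,r(qr-\omega_2),\\
\eta_{2,[1]}&=\eta-b\eta_x-(a^2-b^2)(qr\eta+\omega\eta_x).
\end{align*}
This is $G_+-G_-$, so the terms linear in $h$ give $\phi(Z_+)=(-\omega r,0)$.

Now take $\varrho=r_x-\omega r$, which means that $V$ equals
\[
V_0(Z_+)=\frac{Z_{+,x}+\phi(Z_+)}{1-\nu}.
\]
Then $G_-=(br_x-a\omega r,\ b\eta_x)+O(h^3)$. In the first row of \eqref{pm}, the terms of order $h^2$ are
\begin{gather*}
\tfrac{h^2}2r_{xx}+h(br_x-a\omega r)_x+hr(a\omega_2-b\omega_1)-hb\,\omega r_x-(a^2-b^2)\,r(qr-\omega_2),\\
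\tfrac{h^2}2\eta_{xx}+hb\,\eta_{xx}-(a^2-b^2)(qr\eta+\omega\eta_x).
\end{gather*}
Since $\omega_x=\omega_1+\omega_2$ and $h(a+b)=a^2-b^2$, these are the components of $\frac12(a^2-b^2)X(Z_+)$. We have proved the identity
\begin{equation}\label{cons}
h^2\Big[\tfrac12Z_{+,xx}+\big(\nu V_0+\phi(Z_+)\big)_x+F(Z_+,V_0)\Big]=-\ii\tau X(Z_+).
\end{equation}

\subsection{Uniform bounds}

Fix $T>0$ and let $M=1+\sup_{0\le t\le T}\|\rho_{(0)}(t)\|_1$. Suppose that $n_*\tau\le T$ and
\begin{equation}\label{boot}
\|Z^n_{j,(0)}\|_1\le M\qquad(0\le n<n_*,\ j=1,2).
\end{equation}
For small $h$, the scheme is then defined up to step $n_*$. We claim that, for every $k$,
\begin{equation}\label{bounds}
\|Z^n\|_k\le C_k,\qquad \|Z_-^n\|_k\le C_kh\qquad(0\le n\le n_*),
\end{equation}
where here and below the constants do not depend on $h$ or $n_*$.

First we remove $\phi$. In this subsection only, replace $r_j$ by $r_j(1+a_j\xi_j\eta_j)$. This invertible polynomial change commutes with the translations in \eqref{scheme}. It preserves \eqref{refl} and the form \eqref{JK}, and it affects neither \eqref{boot} nor the validity of \eqref{bounds}. To leading order it subtracts $a\phi$ from $Z_-$. The term $h\phi$ in \eqref{exp} therefore becomes $(\nu a+h-a)\phi=0$. By \eqref{refl}, in the new variables
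\begin{itemize}
\item $J_+$ vanishes at $Z_-=0$, and $J_-$ vanishes there to second order;
\item $K_-(Z_+,0,0)=0$.
\end{itemize}
The new initial data satisfy $\|Z_-^0\|_k\le C_kh$.

Next consider the linear part $U=\mathcal T\diag(1,\nu)$, which is unitary on every $H^k$. At frequency $\zeta$, its symbol has trace $(1+\nu)\cos h\zeta$ and determinant $\nu$. Its eigenvalues $\mu_1,\mu_2$ thus satisfy
\[
|\mu_1-\mu_2|^2=4-|1+\nu|^2\cos^2h\zeta\ \ge\ |1-\nu|^2 .
\]
The off-diagonal entries of $U^n$ are those of $U$ multiplied by $(\mu_1^n-\mu_2^n)/(\mu_1-\mu_2)$. They are bounded by $2|h\zeta|/|1-\nu|$, and so
\begin{equation}\label{off}
\|(U^n)_{-+}\,y\|_k\le Ch\|y\|_{k+1}\qquad\text{for all }n .
\end{equation}
With $\mathcal N^l=hJ(Z^l)+h^2K(Z^l,h)$, the scheme gives
\begin{equation}\label{duh}
Z^n=U^nZ^0+\sum_{l<n}U^{n-l}\mathcal N^l .
\end{equation}

We prove \eqref{bounds} by induction on the Grassmann degree $d$, for all $k$ at once. The part $J_{(d)}$ involves only degrees below $d$, and $J_{(0)}=0$. The induction hypothesis and the vanishing properties of $J$ give
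\[
\|J_{+,(d)}\|_k\le C_kh,\qquad \|J_{-,(d)}\|_k\le C_kh^2 .
\]
We also have $\|K_{(d)}\|_k\le C_k(1+\|Z_{(d)}\|_k)$. For $d=0$ this follows from \eqref{boot} and the composition estimate. For $d\ge1$ it holds because $K_{(d)}$ is real-affine in $Z_{(d)}$, with coefficients depending on lower degrees. Hence \eqref{duh} yields
\[
\|Z^n_{(d)}\|_k\le C_k+C_kh^2\sum_{l<n}\big(1+\|Z^l_{(d)}\|_k\big).
\]
Since $nh^2\le2T/c$, Gronwall's inequality gives the first bound of \eqref{bounds} in degree $d$.

From this bound and $K_-(Z_+,0,0)=0$ we obtain
\[
\|\mathcal N^l_{+,(d)}\|_{k+1}\le C_kh^2,\qquad
\|\mathcal N^l_{-,(d)}\|_k\le C_kh^2\big(h+\|Z^l_{-,(d)}\|_k\big).
\]
By \eqref{off}, the second row of \eqref{duh} now gives
\[
\|Z^n_{-,(d)}\|_k\le C_kh+C_knh^3+C_kh^2\sum_{l<n}\|Z^l_{-,(d)}\|_k .
\]
A second use of Gronwall's inequality completes the induction and proves \eqref{bounds}.

\subsection{Error estimate}

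We return to the original variables and still assume \eqref{boot}. The symbol $O(h^p)$ now denotes a bound in every $H^k$, uniform up to step $n_*$. By \eqref{bounds}, both $Z_+^n$ and $V^n=Z_-^n/h$ are $O(1)$. We may therefore insert \eqref{exp} in \eqref{pm} and expand $\mathcal T$:
\begin{align*}
Z_+^{n+1}&=Z_+^n+h^2\Big[\tfrac12Z^n_{+,xx}+\big(\nu V^n+\phi(Z_+^n)\big)_x+F(Z_+^n,V^n)\Big]+O(h^4),\\
V^{n+1}&=\nu V^n+Z^n_{+,x}+\phi(Z_+^n)+O(h^2).
\end{align*}
Put $E^n=V^n-V_0(Z_+^n)$ and $\mathcal M^n[E]=\nu E_x+F(Z_+^n,E)-F(Z_+^n,0)$. The operator $\mathcal M^n$ is real-linear. By \eqref{cons},
\[
Z_+^{n+1}=Z_+^n-\ii\tau X(Z_+^n)+h^2\mathcal M^n[E^n]+O(h^4),\qquad E^{n+1}=\nu E^n+O(h^2).
\]

The term containing $E^n$ is not small, but it oscillates, and the usual averaging correction removes it. Let
\[
y^n=Z_+^n+h^2\mathcal M^n\Big[\frac{E^n}{1-\nu}\Big].
\]
The correction changes by $-h^2\mathcal M^n[E^n]+O(h^4)$ in one step. Hence
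\[
y^{n+1}=y^n-\ii\tau X(y^n)+O(h^4).
\]
The piecewise linear function $y(t)$ with $y(n\tau)=y^n$ is $O(1)$. It satisfies $\ii y_t=X(y)+O(h^2)$ and $y(0)=\rho_0+O(h^2)$.

Let $e=y-\rho$. Every nonlinear term of $X$ that contains a derivative also contains two odd factors, so in degree $d$ it involves only lower degrees. Duhamel's formula gives, for $t\le n_*\tau$,
\[
\|e_{(d)}(t)\|_k\le C_kh^2+C_k\int_0^t\Big(\|e_{(d)}\|_k+\sum_{d'<d}\|e_{(d')}\|_{k+1}\Big)dt'.
\]
By Gronwall's inequality and induction on $d$, we get $e=O(h^2)$. Thus $Z_+^n=\rho(n\tau)+O(h^2)$ and $Z_j^n=\rho(n\tau)+O(h)$ for $n\le n_*$.

In particular, for $h$ below a threshold independent of $n_*$, the bound \eqref{boot} holds at $n=n_*$ as well. It holds at $n=0$, so it holds whenever $n\tau\le T$. This completes the proof of our main result.

\begin{theorem}
Let $\kappa=\pm1$, $c>0$ and $T>0$. Let $\rho$ be the solution of the supersymmetric NLS equation \eqref{nls} with initial value $\rho_0\in H^\infty$, over any finite Grassmann algebra. There are constants $h_0>0$ and $C_k$ with the following property. For $0<h\le h_0$, the discrete equation \eqref{lat}, \eqref{red}, with parameters \eqref{par} and data $Z_1^0=Z_2^0=\rho_0$, is defined for $n\tau\le T$, and for every $k\ge1$
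\[
\big\|\tfrac12(Z_1^n+Z_2^n)-\rho(\cdot,n\tau)\big\|_k\le C_kh^2,\qquad
\big\|Z_j^n-\rho(\cdot,n\tau)\big\|_k\le C_kh\quad(j=1,2).
\]
In particular, at every lattice vertex with $0\le t\le T$, the mean of the fields on the two outgoing edges differs from $\rho$ by at most $Ch^2$.
\end{theorem}

\section{Conclusion}

A pair of coupled Sylvester equations gives binary Darboux transformations of all orders for the matrix supersymmetric AKNS problem. Their first order case, written in edge variables, is an integrable discretization of the supersymmetric NLS equation. This discretization converges at second order without any smallness assumption or preparation of the data.

Some limits should be noted. Section 3 concerns the spatial linear problem, and time enters only through the lattice. The supersymmetry \eqref{susy} involves the vertex potentials, so it is nonlocal in the edge fields alone. The convergence proof loses derivatives at each Grassmann degree and does not identify the minimal regularity. The four-superfield problem of Morosi and Pizzocchero, raised in \cite{XL}, is not treated here.

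\end{document}
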